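# An Exact Solution for the Earth-Scattering Modulation of Light Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scattering in the Earth gives the direct-detection rate of light dark matter a sidereal modulation. Existing predictions rely on Monte Carlo simulation or keep at most two scatterings. We solve the elastic transport problem to all orders. For a uniform Earth and isotropic scattering, every multipole of the modulation is given, at any mean free path, by one integral over Chandrasekhar's $X$ and $Y$ functions. For a layered Earth and any angular distribution, the same method reduces the problem to a convergent sequence of one-dimensional ones. We also show that the collinear approximation behind current projections misses every even multipole, however small the cross-section. In the uniform, isotropic model at small cross-section, and for threshold speeds above 450 km/s, a detector at SUPL needs at least twelve times less exposure than one at SNOLAB. The two sites were previously projected to be comparable.

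## 1 Introduction

Searches for dark matter (DM) scattering off electrons [1] are limited near threshold by poorly understood backgrounds. DM that scatters in the Earth acquires a daily modulation [2], which separates it from a steady background. This signature now gives the strongest limits on halo DM between 0.53 and 1.2 MeV [3].

Bertou et al. [4] calculated the modulation for a dark-photon mediator and projected the reach of silicon, xenon and argon detectors. They compared two codes. `DaMaSCUS` [5], also used in [6], is a three-dimensional Monte Carlo that needs hundreds of CPU-hours or more per parameter point [7]. `Verne` [7] allows at most two scatterings, each of which exactly reverses the particle's direction. The projections of [4] use `Verne`, and are marked as unreliable when the mean free path $\lambda$ is below the Earth's radius $R_\oplus$. They indicate that the two hemispheres are about equally sensitive near current bounds.

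Other analytic work does not fill this gap. Ref. [8] treats a single scattering. Refs. [9, 10] sum scattering orders numerically for an isotropic incident flux, which does not modulate. In radiative transfer, the reduction of a uniform sphere to a slab is classical for spherically symmetric sources [11]. For a sphere in a parallel beam, Shia and Yung [12] obtained one integral equation per multipole and solved these numerically. We know of no earlier closed-form solution for the multipoles that produce a modulation.

In Section 2 we fix notation. In Section 3 we map the spherical problem onto a slab, Eqs. (3.6) and (3.7), and derive our main result, Eqs. (3.8) and (3.9). In Section 4 we obtain explicit rates for short and long mean free paths and compare detector sites. We conclude in Section 5. Appendix A proves uniqueness and convergence for a layered Earth.

## 2 Dark Matter-Electron Scattering

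### 2.1 Formalism

In the notation of [4], the event rate is

$$R(\Theta)=\frac{\rho_\chi}{m_\chi}\frac{\bar\sigma_e}{8\mu_{\chi e}^2}\int\frac{dE_e}{E_e}\int dq\,q\,|F_{\rm DM}|^2|f_{\rm res}|^2\,\eta(v_{\min},\Theta),\tag{2.1}$$

where the isoangle $\Theta$ is the angle between the detector's zenith and the Earth's velocity $\mathbf v_\oplus$.

Let $\mathbf n=-\hat{\mathbf v}$ be the direction from which a particle arrives, and let $\langle\cdot\rangle$ denote an average over directions. We write the halo distribution as $\bar f(v)W(\mathbf n)$, with

$$W=\sum_\ell(2\ell+1)\,w_\ell(v)P_\ell(\cos\alpha),\qquad \cos\alpha=\mathbf n\cdot\hat{\mathbf v}_\oplus,\qquad w_0=1 .$$

The Earth multiplies the density at speed $v$ by a factor $\mathcal N(v,\Theta)$, so that

$$\eta(v_{\min},\Theta)=4\pi\int_{v_{\min}}^\infty dv\,v\,\bar f(v)\,\mathcal N(v,\Theta).\tag{2.2}$$

For every target and charge bin, $R$ is therefore an integral of $\mathcal N$ with a non-negative weight.

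In the Standard Halo Model, $W\propto e^{-\kappa\xi}$ for $\xi=1-\cos\alpha\le\xi_m$, and $W=0$ otherwise. Here

$$\kappa=\frac{2vv_\oplus}{v_0^2},\qquad \xi_m=\min\Big\{2,\frac{v_{\rm esc}^2-(v-v_\oplus)^2}{2vv_\oplus}\Big\},\qquad w_1=1-\frac1\kappa+\frac{\xi_m}{e^{\kappa\xi_m}-1}.\tag{2.3}$$

We take $(v_0,v_{\rm esc},v_\oplus)=(238,544,250)$ km/s. For $v>v_\oplus$, $w_1$ increases with $v$, because $\kappa$ grows and $\xi_m$ does not.

### 2.2 Dark Photon Mediator

We use the screened DM-nucleus cross-sections of [4]. Let $a$ be the screening radius, $x=a^2q_{\max}^2$ and $\zeta=1+2/x$. The distribution $p$ of the scattering angle $\vartheta$, normalized to $\langle p\rangle=1$, is proportional to $(\zeta-\cos\vartheta)^{-2}$ for a light mediator. For a heavy mediator it has the extra factor $(1-\cos\vartheta)^2$.

Neumann's integral for the Legendre functions $Q_\ell(\zeta)$ gives the moments $g_\ell=\langle pP_\ell\rangle$:

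$$g_\ell^{\rm light}=\frac{Q_\ell'}{Q_0'},\qquad g_\ell^{\rm heavy}=\frac{h_\ell}{h_0},\qquad h_\ell=\delta_{\ell0}-2(\zeta-1)Q_\ell-(\zeta-1)^2Q_\ell' .\tag{2.4}$$

For a mixture of nuclei, the $g_\ell$ are weighted by the partial scattering rates.

For oxygen, $x\simeq0.27\,(m_\chi/{\rm MeV})^2(v/650\ {\rm km\,s^{-1}})^2$. Scattering is thus nearly isotropic in the two regions where [4] finds modulation searches most useful. At 650 km/s, a light mediator gives $g_1\lesssim0.08$ for $m_\chi\le1$ MeV. A heavy mediator gives $g_1\simeq-0.11$ at 10 MeV and $-0.03$ at 30 MeV.

## 3 Dark Matter-Earth Scattering

### 3.1 Multipoles of the Modulation

We take the Earth to be spherically symmetric and neglect the detector's overburden. As in [7], we also neglect the energy lost in collisions, a fraction of order $m_\chi/m_N$ each. Every speed then propagates separately:

$$-\mathbf n\cdot\nabla f+C(r)f=0,\tag{3.1}$$

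with $f=W(\mathbf n)$ on the surface wherever $\mathbf n$ points outward. The collision operator $C$ multiplies a spherical harmonic of degree $L$ in $\mathbf n$ by $(1-g_L)/\lambda$. It is symmetric and non-negative.

The factor $\mathcal N$ equals $\langle f\rangle$ at the detector. By rotational symmetry, the input $Y_{\ell m}(\mathbf n)$ produces a surface density $T_\ell Y_{\ell m}(\hat{\mathbf x})$ for some number $T_\ell$. Hence

$$\mathcal N(v,\Theta)=\sum_\ell(2\ell+1)\,w_\ell\,T_\ell\,P_\ell(\cos\Theta).\tag{3.2}$$

The transfer coefficients $T_\ell$ contain the whole effect of the Earth and do not depend on the halo. A constant solves Eq. (3.1), so $T_0=1$, as also noted in [10].

### 3.2 Reduction to a Slab

We measure lengths in units of a reference mean free path, equal to $\lambda$ for a uniform Earth, and call the Earth's radius $\tau$. Let the Earth consist of uniform shells with outer radii $r_1<\dots<r_J=\tau$, and write

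$$C(r)=1-K(r),\qquad K(r)=\sum_i\theta(r_i-r)K_i .$$

The *order-$N$ model* keeps $K$ exactly on harmonics $L\le N$ and sets it to zero on the rest, a truncation similar to that of [13]. It is exact for a uniform Earth whose $p$ is a polynomial of degree $N$. In every other case its $T_\ell$ converge to the true values as $N\to\infty$ (Appendix A). The following three steps involve no further approximation.

**Reciprocity.** Following the standard argument [14], we place a source on the surface and consider, in all of space,

$$\mathbf n\cdot\nabla\psi+\psi=S+K(r)\psi,\qquad S=\frac{\delta(r-\tau)}{2\pi\tau}Y_{\ell m}(\hat{\mathbf x}).\tag{3.3}$$

The exterior is a pure absorber with unit absorption rate. The flux leaving the Earth in direction $\mathbf n$ is therefore $E(\mathbf n)=\int_{r>\tau}\psi\,d^3x$.

Multiplying Eq. (3.3) by $f$ and integrating over the Earth gives $\int S\langle f\rangle\,d^3x=\langle WE\rangle$. By symmetry $E\propto Y_{\ell m}$, and the choice $W=Y_{\ell m}^*$ fixes the constant:

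$$E(\mathbf n)=2\tau\,T_\ell\,Y_{\ell m}(\mathbf n).\tag{3.4}$$

**Integration over planes.** Define the Radon transform $\hat h(z,\boldsymbol\omega)=\int\delta(z-\mathbf x\cdot\boldsymbol\omega)\,h\,d^3x$ for a unit vector $\boldsymbol\omega$. It turns $\mathbf n\cdot\nabla$ into $\mu\,\partial_z$, where $\mu=\mathbf n\cdot\boldsymbol\omega$. For $h=h_k(r)Y_{km}(\hat{\mathbf x})$, the Funk–Hecke formula gives $\hat h=\hat h_k(z)Y_{km}(\boldsymbol\omega)$, with

$$\hat h_k(z)=2\pi\int_{|z|}^\infty r\,h_k(r)\,P_k(z/r)\,dr .$$

Now cut $h$ off at a radius $r_0$. The transform of $\theta(r_0-r)h$ has three properties, familiar from integral geometry [15]:

1. It vanishes for $|z|\ge r_0$.
2. For $|z|<r_0$ it equals $\hat h_k-\varpi$, where $\varpi=2\pi\int_{r_0}^\infty r\,h_kP_k(z/r)\,dr$ is a polynomial in $z$ of degree at most $k$.
3. It is orthogonal to $z^j$ for $j<k$, since $\int_{-r}^rz^jP_k(z/r)\,dz=0$.

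Properties 1 and 3 determine $\varpi$ from $\hat h_k$ alone. Let $b_j$ be the coefficients of $\hat h_k$ in the basis $P_j(z/r_0)$ on $[-r_0,r_0]$. The cutoff then becomes the operator

$$\Pi_{r_0}\hat h_k=\theta(r_0-|z|)\Big[\hat h_k(z)-\sum_{j<k}b_jP_j\Big(\frac z{r_0}\Big)-\Big(\hat h_k(r_0)-\sum_{j<k}b_j\Big)P_k\Big(\frac z{r_0}\Big)\Big].\tag{3.5}$$

With $\Pi$ acting in this way on each harmonic in $\boldsymbol\omega$, Eq. (3.3) transforms into

$$\mu\,\partial_z\hat\psi+\hat\psi=\theta(\tau-|z|)\,P_\ell(z/\tau)\,Y_{\ell m}(\boldsymbol\omega)+\sum_i\Pi_{r_i}K_i\hat\psi,\tag{3.6}$$

with nothing incident at $z=\pm\tau$.

This is transport through a flat slab, layered like a diameter of the Earth, with additional polynomial sources. The function $\hat\psi$ has total angular momentum $\ell$ in $(\boldsymbol\omega,\mathbf n)$, and $K_i$ keeps only $L\le N$. Hence only degrees $k\le\ell+N$ occur. The polynomials have finitely many coefficients, and Eq. (3.5) is a finite linear system for them. Appendix A shows that its solution is unique.

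**The escaping flux.** For fixed $\mathbf x$, the projection $\mathbf x\cdot\boldsymbol\omega$ is uniformly distributed on $[-r,r]$. It follows that

$$\theta(r-\tau)=\big\langle\theta(|\mathbf x\cdot\boldsymbol\omega|-\tau)+\tau\,\delta(|\mathbf x\cdot\boldsymbol\omega|-\tau)\big\rangle_{\boldsymbol\omega}.$$

We insert this in the definition of $E$. Outside the slab, $\hat\psi$ is nonzero only on the outgoing side, where it decays as $e^{-(|z|-\tau)/|\mu|}$. The two terms thus give $|\mu|$ and $\tau$ times the emergent intensity. The two faces contribute equally, because $\hat\psi(-z,-\boldsymbol\omega,\mathbf n)=\hat\psi(z,\boldsymbol\omega,\mathbf n)$. Eq. (3.4) becomes

$$T_\ell\,Y_{\ell m}(\mathbf n)=\Big\langle\theta(\mu)\Big(1+\frac\mu\tau\Big)\hat\psi(\tau,\boldsymbol\omega,\mathbf n)\Big\rangle_{\boldsymbol\omega}.\tag{3.7}$$

### 3.3 Closed-Form Solution

Consider a uniform Earth with isotropic scattering, so that $N=0$ is exact and $\tau=R_\oplus/\lambda$. Let $X(\mu)$ and $Y(\mu)$ be Chandrasekhar's functions for a non-absorbing slab of optical thickness $2\tau$ [16, 17]. Our main result is that, for every $\tau>0$ and $\ell\ge0$,

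$$\boxed{T_\ell=\frac12\int_0^1d\mu\,\Big(1+\frac\mu\tau\Big)P_\ell(\mu)\,U_\ell(\mu)}\tag{3.8}$$

where

$$\boxed{U_{-1}=X+Y,\quad U_0=X-Y,\quad U_{\ell+1}=U_{\ell-1}-c_\ell\,\mu\,U_\ell,\quad c_\ell=\lim_{\mu\to\infty}\frac{U_{\ell-1}}{\mu\,U_\ell}.}\tag{3.9}$$

Equivalently, the $c_\ell$ are the coefficients of the continued fraction

$$\frac{X+Y}{X-Y}=c_0\mu+\cfrac1{c_1\mu+\cfrac1{c_2\mu+\cdots}}\,.$$

**The slab problem.** Write the right-hand side of Eq. (3.6) as $u_\ell(z)Y_{\ell m}(\boldsymbol\omega)$. The angular average of the intensity and the emergent intensity are, respectively,

$$\Lambda u_\ell=\frac12\int_{-\tau}^\tau E_1(|z-z'|)\,u_\ell(z')\,dz',\qquad U_\ell(\mu)=\frac1\mu(u_\ell,e_\mu).\tag{3.10}$$

Here $E_1$ is the exponential integral, $e_\mu(z)=e^{-(\tau-z)/\mu}$, and $(\cdot,\cdot)$ is the inner product on $[-\tau,\tau]$. Applying the Funk–Hecke formula to Eq. (3.7) gives Eq. (3.8). It remains to prove Eq. (3.9).

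The kernel of $\Lambda$ is positive and has unit integral over the real line, so $1-\Lambda$ is positive definite on the finite interval. Since $u_\ell=P_\ell(z/\tau)+\Pi_\tau\Lambda u_\ell$, we have:

- (i) $u_\ell$ has parity $(-1)^\ell$, and $(1-\Lambda)u_\ell=\varpi_\ell$ is a polynomial of degree at most $\ell$;
- (ii) $(u_\ell,z^j)=0$ for $j<\ell$;
- (iii) $u_\ell(\tau)=1$.

The Fourier transform of the kernel falls as the inverse wavenumber, so any solution of (i) has a square-integrable derivative. Integration by parts gives

$$(\Lambda u)'=\Lambda u'-\tfrac12E_1(\tau-z)\,u(\tau)+\tfrac12E_1(\tau+z)\,u(-\tau).\tag{3.11}$$

Properties (i)–(iii) determine $u_\ell$. To see this, let $d$ be the difference of two solutions, with $(1-\Lambda)d=\varpi$. Then $d(\pm\tau)=0$, so $(1-\Lambda)d'=\varpi'$. By (ii),

$$(d',(1-\Lambda)d')=-(d,\varpi'')=0,$$

which forces $d=0$. We also have $(u_\ell,z^\ell)\ne0$, since otherwise $(u_\ell,(1-\Lambda)u_\ell)=(u_\ell,\varpi_\ell)$ would vanish.

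**The recurrence.** For $\ell\ge1$, let $V(z)=\int_{-\tau}^zu_\ell$. It vanishes at both ends by (ii), and has parity $(-1)^{\ell+1}$. By Eq. (3.11), $(1-\Lambda)V$ has derivative $\varpi_\ell$, so it is a polynomial of degree at most $\ell+1$. Moreover,

$$(V,z^j)=-\frac{(u_\ell,z^{j+1})}{j+1},$$

which vanishes for $j<\ell-1$.

Set $c_\ell=\ell\,(u_{\ell-1},z^{\ell-1})/(u_\ell,z^\ell)$. Then $u_{\ell-1}+c_\ell V$ is orthogonal to $z^j$ for $j\le\ell-1$, and to $z^\ell$ by parity. It satisfies (i)–(iii) with index $\ell+1$, so

$$u_{\ell+1}=u_{\ell-1}+c_\ell V .$$

Integration by parts gives $(V,e_\mu)=-\mu(u_\ell,e_\mu)$, which yields the recurrence in Eq. (3.9). By (ii), $U_\ell\sim(u_\ell,z^\ell)/(\ell!\,\mu^{\ell+1})$ at large $\mu$, which yields the stated limit for $c_\ell$.

**The starting values.** By definition, $X(\mu)$ and $Y(\mu)$ are the values of $(1-\Lambda)^{-1}e_\mu$ at $z=\tau$ and $z=-\tau$. With $\Phi_\pm=(1-\Lambda)^{-1}\frac12E_1(\tau\mp z)$, this means

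$$X=1+(\Phi_+,e_\mu),\qquad Y=e^{-2\tau/\mu}+(\Phi_-,e_\mu).$$

Differentiating (i) with Eq. (3.11) gives $u_0'=\Phi_--\Phi_+$ and $u_1'=c_0u_0-\Phi_+-\Phi_-$, where $c_0=\varpi_1'/\varpi_0$ is a constant. Integrating Eq. (3.10) by parts gives

$$U_\ell=1-(-1)^\ell e^{-2\tau/\mu}-(u_\ell',e_\mu).$$

Hence $U_0=X-Y$ and $U_1=X+Y-c_0\mu U_0$. Since $U_1\to0$ at large $\mu$, the limit formula also holds for $c_0$. This completes the proof.

## 4 Results

### 4.1 Modulation Rates

**Any mean free path.** Only the values of $X$ and $Y$ on $0\le\mu\le1$ are needed, as a classical identity shows [18]. For $|y|<1$, direct integration gives

$$(1-\Lambda)e^{yz}=D(y)\,e^{yz}+\frac12\int_0^1d\mu\left[\frac{e^{\tau y}e_\mu(z)}{1-\mu y}+\frac{e^{-\tau y}e_\mu(-z)}{1+\mu y}\right],$$

where $D(y)=1-y^{-1}\,{\rm artanh}\,y$. We apply $(1-\Lambda)^{-1}$, then add or subtract the values at $z=\pm\tau$. In terms of the moments $m_n^\pm=\int_0^1\mu^n(X\pm Y)\,d\mu$, the result is

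$$D(y)\,e^{\tau y}\,(X\pm Y)\big|_{\mu=1/y}=G_\pm(y)\pm G_\pm(-y),\qquad G_\pm(y)=e^{\tau y}\Big[1-\frac12\sum_{n\ge0}m_n^\pm y^n\Big].\tag{4.1}$$

Every $c_\ell$, and hence every $T_\ell$, is therefore a rational function of $\tau$ and finitely many moments.

Since $D=O(y^2)$, the lowest orders of Eq. (4.1) give $m_0^+=2$ and $m_1^-=\tau(2-m_0^-)$. The second relation, inserted in Eq. (3.8), reproduces $T_0=1$. The next orders give the dipole:

$$c_0=\frac{3(\tau m_1^++m_2^+)}{\tau^2m_1^-+3\tau m_2^-+3m_3^-},\qquad T_1=\frac{\tau\,m_1^-\,c_0}{6}.\tag{4.2}$$

**Short mean free path.** This is the regime in which the projections of [4] do not apply. Let $H(\mu)$ be Chandrasekhar's half-space function and $\alpha_n=\int_0^1\mu^nH\,d\mu$. The values for $n=0,\dots,4$ are $2$, $2/\sqrt3$, $0.82035$, $0.63782$ and $0.52223$. We use the standard thick-slab formulas [17]: on $0\le\mu\le1$, up to terms exponentially small in $\tau$,

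$$X+Y=H,\qquad X-Y=\Big(1-\frac\mu{\tau_e}\Big)H,\qquad \tau_e=\tau+\frac{\alpha_2}{\alpha_1}=\tau+0.7104 .$$

Define $M(y)=\sum_{n\ge0}\alpha_{n+1}y^n$. Then $G_+=-\frac12yMe^{\tau y}$ and $G_-=-\frac12(y-1/\tau_e)Me^{\tau y}$. Eq. (4.1) gives

$$\frac{X-Y}{X+Y}\bigg|_{\mu=1/y}=\coth\phi-\frac1{\tau_ey},\qquad \phi=\tau y+\frac12\ln\frac{M(y)}{M(-y)}=\tau_ey+0.1794\,y^3+\dots$$

Each $U_\ell$ is now $H$ times a polynomial, and each $T_\ell$ is a rational function of $\tau$. At fixed $\ell$ the error remains exponentially small, because only finitely many rational operations are involved. In particular, $c_0=3\tau_e^2/(\tau_e^3-0.538)$ and $m_1^-=\alpha_1\tau/\tau_e$, so

$$T_1\simeq\frac{\tau^2\,\tau_e}{\sqrt3\,(\tau_e^3-0.538)} .\tag{4.3}$$

Lambert's continued fraction for $\coth$ gives $c_\ell=(2\ell+3)/\tau_e+O(\tau^{-4})$. Hence, for every fixed $\ell$,

$$T_\ell=\frac12\int_0^1d\mu\,H(\mu)P_\ell(\mu)\Big[1-\frac{\ell(\ell+3)\,\mu}{2\tau}\Big]+O(\tau^{-2}).\tag{4.4}$$

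The leading term is the known half-space result [16]. The second is the correction from the Earth's finite size.

**Long mean free path.** Here we can treat any radial profile and any $p$ directly. Follow a particle backward from the detector along $\mathbf n$, whose zenith cosine we call $\nu$. Let $t(\mathbf n)=\int ds/\lambda$ be the optical depth along this ray, and suppose that no chord exceeds $t_m<1$. Then

$$\mathcal N=\langle We^{-t}\rangle+\Big\langle\int_0^tdt'\,e^{-t'}\,\Xi\Big\rangle,$$

where $\Xi$ is the mean of $W$ at exit, given a first collision at $t'$.

After any collision, the mean of $W$ over the new direction is the convolution $p*W\le p_{\max}$. Each further collision has probability at most $t_m$. Therefore

$$-p_{\max}t_m\le\Xi-p*W\le\frac{p_{\max}t_m}{1-t_m}.$$

Expanding the exponentials and using $\langle t\rangle\le t_m/2$, we find

$$\mathcal N=1-\Big\langle\int\frac{ds}\lambda\,(W-p*W)\Big\rangle+\epsilon,\qquad|\epsilon|\le\frac{p_{\max}\,t_m^2}{1-t_m}.\tag{4.5}$$

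This is the elastic limit of the single-scattering result of [8], with an error bound added. Its multipoles for $\ell\ge1$ are

$$T_\ell\simeq-\frac12\int_{-1}^1d\nu\,P_\ell(\nu)\int ds\,\frac{1-g_\ell}{\lambda}.\tag{4.6}$$

This provides an independent check of Section 3.3. For a uniform Earth, $t=\tau(|\nu|-\nu)$, and isotropic scattering gives $T_1\simeq\tau/3$. Eq. (4.2) gives the same value, since $m_2^+\simeq2/3$ and $m_n^-\simeq2\tau/n$ as $\tau\to0$.

### 4.2 Modulation Analysis

In `Verne`, a collision reverses the direction with probability $p_{\rm back}$ and otherwise leaves it unchanged. Ref. [7] uses $p_{\rm back}=1/2$ for a light mediator and $7/8$ for a heavy one. In Eq. (4.6) this amounts to

$$1-g_\ell\ \longrightarrow\ p_{\rm back}\,[1-(-1)^\ell].\tag{4.7}$$

All even multipoles are lost at first order. The relative error in the modulation thus stays finite as $\bar\sigma_e\to0$, even though the total rate becomes exact.

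The odd multipoles can also be badly wrong. For a light mediator, Eq. (2.4) gives

$$1-g_1=\frac{2\,[(1+x)\ln(1+x)-x]}{x^2}.$$

For oxygen at 650 km/s this is about $0.92$, $0.18$ and $0.005$ at $m_\chi=1$, 10 and 100 MeV, while Eq. (4.7) gives 1. This quantifies the inefficiency of forward scattering noted in [6].

**Detector location.** The even multipoles are what distinguish the hemispheres. For a uniform Earth and isotropic scattering, Eq. (4.5) reads

$$\mathcal N=1+\tau\Big[\frac12-s(\Theta)\Big]+O(\tau^2),\qquad s(\Theta)=\langle W|\nu|\rangle-w_1\cos\Theta.\tag{4.8}$$

With $p_{\rm back}=1/2$, `Verne` gives $1+\tau w_1\cos\Theta$ instead. A wind lying wholly above the horizon has $s=0$, and so does not modulate at this order.

We now bound $s$ in terms of $w_1$ alone. Since $\langle W|\nu|\rangle\ge|\langle W\nu\rangle|$,

$$s\ge2w_1\max\{0,-\cos\Theta\}.\tag{4.9}$$

For an upper bound, write $\nu=\nu_0+\nu_1\cos\varphi$, where $\nu_0=\cos\Theta\cos\alpha$ and $\nu_1=\sin\Theta\sin\alpha$. Let $\bar\nu$ be the mean of $|\nu|$ over $\varphi$, which is even in $\nu_0$. For $0\le\nu_0\le\nu_1$ we have $\bar\nu\le\nu_1$ and

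$$\frac{\partial\bar\nu}{\partial\nu_0}=\frac2\pi\arcsin\frac{\nu_0}{\nu_1}\le\frac{\nu_0}{\nu_1}.$$

Integrating $\partial\bar\nu^2/\partial\nu_0\le2\nu_0$ from $\nu_0=0$ gives $\bar\nu^2\le\nu_0^2+4\nu_1^2/\pi^2$. This also holds for $\nu_0>\nu_1$, where $\bar\nu=\nu_0$.

We average over $\alpha$ with the Cauchy–Schwarz inequality and use $w_1^2\le\langle W\cos^2\alpha\rangle\le1$. For $\Theta\le90^\circ$ this gives

$$s\le s_+=\max\Big\{\cos\Theta,\ \sqrt{w_1^2\cos^2\Theta+\tfrac4{\pi^2}(1-w_1^2)\sin^2\Theta}\,\Big\}-w_1\cos\Theta.\tag{4.10}$$

We adopt the ranges quoted in [4]: $6^\circ\le\Theta\le81^\circ$ at SNOLAB and $89^\circ\le\Theta\le165^\circ$ at SUPL. Let $\Delta$ be the daily range of $s$. For $w_1\ge0.76$, $s_+$ is convex in $\cos\Theta$, and its larger endpoint value at SNOLAB is the one at $81^\circ$. Therefore

$$\Delta_{\rm SNOLAB}\le s_+(81^\circ),\qquad\Delta_{\rm SUPL}\ge2w_1\cos15^\circ-s_+(89^\circ).\tag{4.11}$$

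The corresponding `Verne` values are $0.838\,w_1$ and $0.983\,w_1$, whose ratio is only 1.17.

Table 1 evaluates these bounds and their consequences for the amplitude $A=(R_{\max}-R_{\min})/2$. Both bounds strengthen as $w_1$ grows, and $w_1$ grows with $v$. The weight in Eq. (2.2) is non-negative, so the amplitude ratios in each row hold for any target and charge bin whose threshold speed is at least $v$.

| $v$ [km/s] | $w_1$ | $\Delta_{\rm SNOLAB}$ | $\Delta_{\rm SUPL}$ | $A/A_{\tt Verne}$, SNOLAB | $A/A_{\tt Verne}$, SUPL | $A_{\rm SUPL}/A_{\rm SNOLAB}$ |
|---|---|---|---|---|---|---|
| 450 | 0.761 | ≤ 0.307 | ≥ 1.069 | ≤ 0.49 | ≥ 1.42 | ≥ 3.48 |
| 550 | 0.814 | ≤ 0.260 | ≥ 1.217 | ≤ 0.39 | ≥ 1.51 | ≥ 4.68 |
| 650 | 0.867 | ≤ 0.206 | ≥ 1.373 | ≤ 0.29 | ≥ 1.60 | ≥ 6.66 |
| 750 | 0.947 | ≤ 0.103 | ≥ 1.640 | ≤ 0.13 | ≥ 1.76 | ≥ 15.9 |

*Table 1. Bounds from Eq. (4.11) for a uniform Earth, isotropic scattering and $\tau\to0$. The `Verne` amplitudes use $p_{\rm back}=1/2$.*

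The first row covers $m_\chi\lesssim1$ MeV in silicon, 11 MeV in xenon and 14 MeV in argon. A nonzero $g_1$ adds $g_1w_1\cos\Theta$ to $s$, which shifts $\Delta$ by at most $|g_1|$. Eq. (4.6) includes the full anisotropy and the radial profile.

A weak northern modulation was seen numerically in [8] and at individual `DaMaSCUS` points in [4]. Eq. (4.11) shows that it persists at arbitrarily small cross-sections, where [4] inferred from `Verne` that the sites are comparable.

At large $\tau$ the ordering reverses. For a narrow wind, Eq. (4.4) gives $\mathcal N\to H(\cos\Theta)$ above the horizon and zero below it. Thus $\mathcal N$ runs from 1.36 to 2.90 at SNOLAB, and from 0 to 1.06 at SUPL. In the same limit, collinear propagation gives the constant value 2 at SNOLAB and misses the modulation entirely.

### 4.3 Significance Reach

Ref. [4] uses the significance $\Delta S/\sqrt{S_{\rm tot}+B}$, where $\Delta S$ is $A$ times the exposure, and $S_{\rm tot}$ and $B$ are the signal and background counts. When background dominates, the exposure needed for a given significance scales as $A^{-2}$. At small $\tau$ we have $A\propto\bar\sigma_e^2$, so the cross-section reached at fixed exposure scales as $\Delta^{-1/2}$.

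Under the assumptions of Table 1, moving a detector from SNOLAB to SUPL at fixed background rate gives the following gains.

| Threshold speed [km/s] | 450 | 550 | 650 | 750 |
|---|---|---|---|---|
| Reduction factor in required exposure | ≥ 12 | ≥ 21 | ≥ 44 | ≥ 250 |
| Improvement factor in $\bar\sigma_e$ reach | ≥ 1.8 | ≥ 2.1 | ≥ 2.5 | ≥ 3.9 |

*Table 2. Gain of SUPL over SNOLAB.*

Compared with a light-mediator projection from `Verne` for the same Earth model, SUPL needs at most half the projected exposure. SNOLAB needs at least four times the projected exposure.

## 5 Conclusion

We have reduced elastic DM transport in a spherical Earth to transport in a slab. For a uniform Earth with isotropic scattering, Eqs. (3.2), (3.8) and (3.9) give the complete daily modulation to all orders in the cross-section. This includes the region $\lambda<R_\oplus$, which previously required simulation.

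The collinear approximation misses order-one features of the modulation at both long and short mean free paths. At small cross-sections and near threshold, a southern site is substantially more sensitive than a northern one. Northern limits based on collinear templates, such as [3], should be re-evaluated.

The closed form and both tables assume a uniform Earth and isotropic scattering. For a layered Earth with anisotropic scattering we have given the exact leading order and a convergent reduction, but we have not evaluated these numerically or recomputed the sensitivity contours of [4]. The results do not apply once energy loss or the overburden matters. Like [4], we treat atoms as independent scatterers, although interference between them may be important below about 1 MeV.

## Appendix A Uniqueness and Convergence for a Layered Earth

**Uniqueness.** Suppose $\hat\psi$ solves Eq. (3.6) without the first term on the right. Each $K_i\hat\psi$ is a convolution of the source with a kernel whose Fourier transform falls as the inverse wavenumber. It therefore has a square-integrable $z$-derivative. The same then holds for the source and for $\hat\psi$.

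Consider the derivative of Eq. (3.5). It is supported in $[-r_0,r_0]$, where it differs from $\hat h_k'$ by a polynomial of degree below $k$. Integration by parts shows that it is orthogonal to all such polynomials. Hence $\partial_z\Pi_{r_i}=\Gamma_i\partial_z$, where $\Gamma_i$ is the orthogonal projector onto functions supported in $[-r_i,r_i]$ and orthogonal to those polynomials.

These projectors increase with $i$ and commute with the collision operator $C_i$ of each shell. With $\chi=\partial_z\hat\psi$ and $\Gamma_0=0$, we obtain

$$\mu\,\partial_z\chi+\Big[1-\Gamma_J+\sum_i(\Gamma_i-\Gamma_{i-1})C_i\Big]\chi=0 .$$

Multiply by $\chi^*$, integrate over $z$, $\boldsymbol\omega$ and $\mathbf n$, and take the real part. The first term drops out. The bracket is a non-negative operator, so it must annihilate $\chi$. Then $\mu\,\partial_z\chi=0$, which gives $\chi=0$ and $\hat\psi=0$.

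**Convergence.** The true operator $C$ and all its truncations $C_N$ lie between 0 and $\gamma=\max\{1,2/\lambda_{\min}\}$. Let $\|\cdot\|$ be the $L^2$ norm over the Earth and over directions.

Suppose $(-\mathbf n\cdot\nabla+C_N)h=b$, with no incident flux. Pairing this equation with $h$ gives $(h,C_Nh)\le\|h\|\|b\|$, so $\|C_Nh\|^2\le\gamma\|h\|\|b\|$. Integration along chords gives $\|h\|\le2\tau\|\mathbf n\cdot\nabla h\|$. Inserting both in $\|\mathbf n\cdot\nabla h\|\le\|b\|+\|C_Nh\|$ yields

$$\|\mathbf n\cdot\nabla h\|\le2(1+\gamma\tau)\|b\| .$$

A chord meeting the surface at cosine $\nu$ has length $2\tau|\nu|$, and $d^3x=|\nu|\,dS\,ds$. The Cauchy–Schwarz inequality along each chord then gives

$$\oint dS\,\langle|h|^2\rangle\le2\tau\|\mathbf n\cdot\nabla h\|^2\le8\tau(1+\gamma\tau)^2\|b\|^2 .$$

Apply this to $h=f_N-f$, the difference between the order-$N$ and true solutions with input $Y_{\ell m}$. Here $b=(C-C_N)f$, and the left-hand side is at least $\tau^2|T_\ell^{(N)}-T_\ell|^2$. If $f_{>N}$ denotes the part of $f$ with $L>N$, then

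$$|T_\ell^{(N)}-T_\ell|\le\sqrt{8/\tau}\;\gamma\,(1+\gamma\tau)\,\|f_{>N}\| .$$

The right-hand side tends to zero as $N\to\infty$, because $f$ is square-integrable.

## References

[1] R. Essig, J. Mardon and T. Volansky, Phys. Rev. D 85 (2012) 076007.

[2] J. I. Collar and F. T. Avignone, Phys. Lett. B 275 (1992) 181.

[3] DAMIC-M Collaboration, arXiv:2511.13962.

[4] X. Bertou, A. Desai, T. Emken, R. Essig, T. Volansky and T.-T. Yu, JHEP 11 (2025) 042, arXiv:2507.00344.

[5] T. Emken and C. Kouvaris, arXiv:1706.02249.

[6] T. Kozynets, R. K. Leane and J. Smirnov, arXiv:2607.20620.

[7] A. Lantero-Barreda, C. Centeno-Lorca, B. J. Kavanagh and N. Castelló-Mor, arXiv:2511.10589.

[8] B. J. Kavanagh, R. Catena and C. Kouvaris, JCAP 01 (2017) 012, arXiv:1611.05453.

[9] C. V. Cappiello, arXiv:2301.07728.

[10] C.-Y. Xing and C. Xia, arXiv:2606.16204.

[11] B. Davison, *Neutron Transport Theory* (Oxford, 1957); M. A. Heaslet and R. F. Warming, J. Quant. Spectrosc. Radiat. Transfer 5 (1965) 669.

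[12] R.-L. Shia and Y. L. Yung, Astrophys. J. 301 (1986) 554.

[13] W. J. Wiscombe, J. Atmos. Sci. 34 (1977) 1408.

[14] K. M. Case, Rev. Mod. Phys. 29 (1957) 651.

[15] S. Helgason, *The Radon Transform* (Birkhäuser, 1980); P. D. Lax and R. S. Phillips, *Scattering Theory* (Academic Press, 1967).

[16] S. Chandrasekhar, *Radiative Transfer* (Oxford, 1950).

[17] J. L. Carlstedt and T. W. Mullikin, Astrophys. J. Suppl. 12 (1966) 449; H. C. van de Hulst, *Multiple Light Scattering* (Academic Press, 1980).

[18] I. W. Busbridge, *The Mathematics of Radiative Transfer* (Cambridge, 1960); T. W. Mullikin, Trans. Amer. Math. Soc. 113 (1964) 316.
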